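\documentclass[10pt,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,titlesec}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{0.2em}{}[.\hspace{0.4em}-- ]
\titleformat{\section}{\centering\Large\bfseries}{\thesection.}{0.2em}{}
\newtheorem{itheo}{Theorem}
\renewcommand{\theitheo}{\Alph{itheo}}
\newtheorem{icoro}[itheo]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Kb}{\overline K}
\newcommand{\Xb}{\overline X}
\newcommand{\Zb}{\overline Z}
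\newcommand{\Om}{\mathfrak O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}

\title{Isogenies of abelian varieties over function fields:\\ an estimate polynomial in the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract --}
Griffon and Pazuki bounded the degree of a minimal isogeny between non-isotrivial elliptic curves over a function field in terms of the genus alone, up to a power of the characteristic $p$. We prove such an estimate in every dimension and every characteristic. For abelian varieties without a factor of everywhere potentially good reduction, the prime-to-$p$ part of the degree can be bounded by a polynomial in the genus, and also by a function of the gonality. The bounds involve no height and no conductor, and we assume neither semi-stability nor ordinarity.

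\smallskip
\noindent{\it 2020 Math. Subj. Classification:} 11G10, 11G50, 11R58, 14G17, 14K02.

\section*{Introduction}

Throughout, $k$ is a perfect field of characteristic $p\geq0$. A function field is the field $K=k(C)$ of a smooth projective geometrically irreducible curve. We write $m_{p'}$ for the prime-to-$p$ part of a positive integer $m$, with $m_{p'}=m$ if $p=0$.

Consider two isogenous non-isotrivial elliptic curves over a function field of genus $g$. Griffon and Pazuki \cite[Theorem B]{GP} showed that they are linked by an isogeny $\varphi$ of degree at most $49\max\{1,g\}$ times a power of $p$, namely the ratio of the inseparability degrees of their $j$-invariants. That power is accounted for by Frobenius isogenies, and the substance of the theorem is the inequality
\[(\deg\varphi)_{p'}\leq49\max\{1,g\}.\]
Unlike the number field estimates of Masser--W\"ustholz \cite{MW} and Gaudron--R\'emond \cite{GR}, it involves no height. It comes from the genus of $X_0(N)$. This argument breaks down in higher dimension, where $C$ no longer dominates the moduli space.

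We call an abelian variety over $K$ \emph{degenerate} if none of its non-zero abelian subvarieties over $\Kb$ has potentially good reduction at all places. An elliptic curve is degenerate exactly when it is non-isotrivial. Our main result is the following.

\begin{itheo}\label{A}
Let $K$ be an extension of degree at most $d$ of a function field of genus $g$. Let $A_1,A_2$ be degenerate abelian varieties of dimension $n$ over $K$ which are isogenous over $F\in\{K,\Kb\}$. Then there is an $F$-isogeny $\varphi:A_1\to A_2$ with
\[(\deg\varphi)_{p'}\leq c(n,p,d)\,\max\{1,g\}^{8n^4}.\]
\end{itheo}

For $d=1$ this extends the estimate of \cite{GP} to all dimensions, at the cost of a larger exponent and constant. For $g=0$ it gives a bound depending only on $n$, $p$ and the gonality of $K$. The constant field is arbitrary, and wild ramification is allowed.

Some hypothesis on $A_1$ is needed: if $k$ is algebraically closed, no such bound holds for constant elliptic curves. Frobenius twists show that the $p$-part must be removed. The exponent cannot be smaller than $n$. Indeed, let $E\to E'$ be a cyclic isogeny of prime degree $N\neq p$ representing the generic point of $X_0(N)$. Every isogeny $E^n\to E'^n$ has degree divisible by $N^n$, while $g\sim N/12$.

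When $k$ is finite, factors with good reduction can be allowed.

\begin{itheo}\label{B}
There is an absolute constant $\kappa_0$ with the following property. Let $K$ be a function field of genus $g$ over $\mathbb F_q$. Let $A_1,A_2$ be semi-stable abelian varieties of dimension $n$ over $K$ which are isogenous over $F\in\{K,\Kb\}$. Then there is an $F$-isogeny $\varphi:A_1\to A_2$ with
\[(\deg\varphi)_{p'}\leq c(n,p)\,\big(q\max\{1,g\}\big)^{\kappa_0n^6}.\]
\end{itheo}

Let us recall the closest earlier work. For elliptic curves, bounds in terms of the gonality follow from \cite{Abr,Poo}. Products of two elliptic curves are the subject of the Frey--Mazur theorems of Bakker--Tsimerman \cite{BT} over $\mathbb C$, and of Sajadi \cite{Saj} for semi-stable curves in any characteristic. In arbitrary dimension and characteristic $0$, Looper--Yap \cite{LY} bounded rational \emph{torsion} uniformly. Gao--Gu \cite{GG} made that bound polynomial in the genus when no factor has good reduction everywhere. Finally, Griffon--Le Fourn--Pazuki \cite{GLP} extended the height comparison of \cite{GP} to abelian varieties, and we use their results.

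Our main concern is positive characteristic, and the proof is algebraic. It bounds the discriminant of $\End(A)$, which controls isogenies as in \cite{Rem} (Section \ref{s1}). Sections \ref{s2} and \ref{s3} prepare a bound in terms of the height. They follow the method of periods of \cite{MW,GR} at a non-Archimedean place, an idea used by Bertrand \cite{Ber} for Tate curves over number fields.

The main step is to remove the height (Sections \ref{s4} and \ref{s5}). If the height is much larger than $g$, there are many bad or ramified places. The endomorphisms of $A$ confine these places to a small part of an $\ell$-adic tower of moduli spaces. We deduce that either a factor of $\End(A)$ is bounded, or $A$ descends to a smaller field. The use of level covers to gain vanishing along the boundary or the diagonal is inspired by the complex analytic work \cite{Nad,Bru,BT}.

This step is a compactness argument, so our constants are not explicit. We do not obtain polynomial dependence on $d$, independence of $p$, or the optimal exponent. The proofs are completed in Section \ref{s6}, where we also deduce the following analogue of \cite[Corollary C]{GP}.

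\begin{icoro}\label{C}
In the setting of Theorem \ref{A}, the $K$-isogeny class of $A_1$ consists of at most $c(n,p,d)\max\{1,g\}^{24n^5}$ classes for $K$-isogenies of $p$-power degree ($K$-isomorphism classes if $p=0$).
\end{icoro}

\section{Preliminaries on heights and endomorphisms}\label{s1}

\subsection{Conventions}
Let $\ell$ be the least prime different from $p$, and put $V(A)=T_\ell A\otimes\Q$. The letter $c$ denotes positive constants which may change from line to line. They depend only on $p$, on the dimensions of the abelian varieties involved, and on $d$ where it occurs.

Homomorphisms are geometric unless a field is specified, and $\End^0=\End\otimes\Q$. We say that $A/K$ \emph{has level structure} if $A[\ell^2]\subset A(K)$. When $k$ is algebraically closed, $A$ is then semi-stable, and its endomorphisms and abelian subvarieties are defined over $K$ \cite{Sil}. By Zarhin's trick, $A^\sharp=(A\times A^\vee)^4$ has a principal polarisation.

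Let $h(A)\geq0$ be the stable height: the degree of the Hodge bundle over an extension $K'$ where $A$ is semi-stable, divided by $[K':K]$. It is additive in products, and invariant under duality and under isogenies of degree prime to $p$ \cite{MB,GLP}. By \cite{GLP}, every abelian subvariety $B\subset A$ satisfies
\begin{equation}\label{sub}
h(B)+h(A/B)\leq h(A).
\end{equation}

\subsection{The exponent of the discriminant}
Give $\End^0(A)$ the form $\tr(xy)$, the trace being taken on $V(A)$. For a non-degenerate integral lattice $\Lambda$ with dual $\Lambda^\vee$, let $\nu(\Lambda)$ be the exponent of $\Lambda^\vee/\Lambda$. Put $\nu(A)=\nu(\End A)$. Note that $\nu(\Lambda')$ divides $\nu(\Lambda)$ if $\Lambda'$ is an orthogonal direct summand or an integral overlattice of $\Lambda$, and that $\nu(N\Lambda)$ divides $N^2\nu(\Lambda)$.

A primitive central idempotent $\varepsilon$ of $\End^0(A)$ is called \emph{$N$-small} if $N\varepsilon\in\End(A)$ and $\nu(\End(A)\cap\varepsilon\End^0(A))$ divides $N$.

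\begin{lemm}\label{formal}
Let $A$ be an abelian variety over $K$.
\begin{enumerate}
\item[(i)] $\nu(A)$ divides $\nu(A^\sharp)$. If $A^\sharp$ has an $N$-small idempotent, so does $A$.
\item[(ii)] If the kernel of an isogeny $A\to B$ is killed by $N$, then $\nu(A)\mid N^2\nu(B)$ and $\nu(B)\mid N^2\nu(A)$. In particular, isogenies of $p$-power degree preserve $\nu(A)_{p'}$.
\item[(iii)] $\nu(\End_KA)$ divides $m\,\nu(A)$ for some integer $m\leq c$.
\item[(iv)] If $A$ has an $N$-small idempotent, there is an abelian subvariety $A'\neq A$ over $K$ with $\nu(A)\mid N^2\nu(A')$.
\end{enumerate}
\end{lemm}
\begin{proof}
(i) If $e$ is the projector onto $A$ and $I$ is a two-sided ideal of $\End(A^\sharp)$, then $eIe$ is an orthogonal direct summand of $I$.

(ii) Once the algebras are identified, each ring contains $N$ times the other.

(iii) The Galois group acts on $\End(A)$ through a finite group of order $m\leq c$. The dual of the lattice of invariants is the image of $\End(A)^\vee$ under averaging.

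(iv) The sum $\varepsilon$ of all $N$-small idempotents is Galois invariant. Put $A'=N(1-\varepsilon)A$. Then $\End(A)$ contains, with finite index, the orthogonal sum of $N\End(A')$ and of lattices whose exponents divide $N$.
\end{proof}

\subsection{From endomorphisms to isogenies}
For a lattice $\Lambda$ in a semisimple $\Q$-algebra, we write $\Lambda^*$ for its dual under the reduced trace $\Trd$. On each simple factor of an endomorphism algebra, $\tr$ is a bounded positive integer multiple of $\Trd$.

\begin{prop}\label{isog}
Let $A_1,A_2$ be abelian varieties of dimension $n$ over $K$, isogenous over $F\in\{K,\Kb\}$. There is an $F$-isogeny $\varphi:A_1\to A_2$ with
\[\deg\varphi\leq c\,\nu(A_1\times A_2)^{4n}\quad\text{and}\quad(\deg\varphi)_{p'}\leq c\,\nu(A_1\times A_2)_{p'}^{4n}.\]
\end{prop}
\begin{proof}
Let $O=\End_F(A_1\times A_2)$ and $\nu=\nu(O)$. By Lemma \ref{formal}(iii), it suffices to prove the bounds in terms of $\nu$. A maximal order $\Om\supset O$ satisfies $\Om\subset\Om^*\subset O^\vee\subset\nu^{-1}O$.

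By \cite[\S21]{Rei}, the projectors onto $A_1$ and $A_2$ are sums $\sum e_j$ and $\sum e'_j$ of orthogonal idempotents of $\Om$ which are primitive in $O_\Q$. We number them so that $e_j$ and $e'_j$ are conjugate in $O_\Q$. Then $e'_j\Om^*e_j$ and $e_j\Om e'_j$ identify with dual lattices in the division algebra $e_jO_\Q e_j$. For the Euclidean norm $\Trd(xx^\dagger)^{1/2}$ given by a positive involution, their covolumes have product $1$. Minkowski's theorem gives non-zero elements $x_j,y_j$ of these lattices such that the eigenvalues of $y_jx_j$ have modulus at most $c$.

Put $\varphi=\nu\sum x_j$, $\psi=\nu\sum y_j$ and $z=\sum y_jx_j$. Then $\varphi:A_1\to A_2$ and $\psi:A_2\to A_1$ are $F$-isogenies, and
\[\deg\varphi\,\deg\psi=\nu^{4n}\deg z,\qquad \deg z\leq c.\]
This is the first bound. The $p$-part of the exponent of $\Om^*/\Om$ is at most $c$, since $\Om$ is a maximal order of bounded rank. Hence $bz\in\Om$ for some $b=p^a\nu_{p'}\leq c\,\nu_{p'}$ (take $b=\nu$ if $p=0$). Thus $\deg(bz)$ is a positive integer at most $c\,b^{2n}$. The second bound follows from $\deg\varphi\deg\psi=(\nu^2/b)^{2n}\deg(bz)$.
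\end{proof}

\section{Periods and abelian subvarieties}\label{s2}

In this section $k$ is algebraically closed. For real N\'eron--Severi classes, $L\leq L'$ means that $L'-L$ is nef. For $L$ ample and $B$ a non-zero abelian subvariety, put $\mu(B,L)=\chi(L|_B)^{1/\dim B}$.

\subsection{Auxiliary sections}
We extend the absolute values $e^{-\mathrm{ord}_v}$ of $K$ to finite extensions $K'$. The symbol $\int$ denotes the sum over the places $w$ of $K'$ with weights $e(w/v)/[K':K]$. Symmetric line bundles are rigidified and carry their canonical metrics. For a non-zero section $s$ over $\Kb$, let $\|s\|_w$ be its supremum norm, and put $\hgt(s)=\int\log\|s\|_w$. The fibre at a torsion point has a generator of norm $1$ at all places.

\begin{lemm}\label{siegel}
Let $0\neq B\subset A$ be abelian varieties over $\Kb$, and let $L$ be an ample rational class on $A$. For arbitrarily large $N$ there is a symmetric line bundle $L'$ with $NL\leq L'\leq2NL$ and the following property. For any set $\Sigma$ of at most $\chi(L'|_B)/2$ torsion points, some $s\in H^0(A,L')$ vanishes on $\Sigma$, does not vanish identically on $B$, and has $\hgt(s)\leq c\,h(A)+1$.
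\end{lemm}
\begin{proof}
Choose $b\in\{3,4\}$ prime to $p$. We first claim that every principally polarised $P/\Kb$ has a symmetric theta bundle $\Theta$ such that $\Theta^b$ has a non-zero section of height at most $c\,h(P)$. This is a weak form of the key formula of \cite{MB}.

By Noetherian induction on a fine moduli space, it suffices to treat the points of some dense affine open subset $U$ of a given irreducible subvariety. After shrinking $U$, we find over a finite cover $U'\to U$ a bundle $\Theta$, a basis $(s_i)$ of sections of $\Theta^b$, and identities
\[s_i^{\,e}=\sum_jG_{ij}(s)\,[2]^*s_j.\]
Here $e$ is large and the $G_{ij}$ are forms of degree $e-4$ over $\mathcal O(U')$. They exist because $\Theta^b$ is very ample and the $[2]^*s_j$ have no common zero. Taking supremum norms gives $\max_i\|s_i\|_w^3\leq|G|_w$, the largest absolute value of a coefficient. The Hodge bundle is ample on the minimal compactification \cite[V.2]{FC}, so each coefficient has height at most $c\,h(P)$. This proves the claim.

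Next, let $L_1$ be a polarisation of degree prime to $p$ on $A^\sharp$. It is the pull-back of a principal polarisation under an isogeny $u:A^\sharp\to P$ of degree prime to $p$, and $h(P)=8h(A)$. So $L_2=u^*\Theta^b$ has a non-zero section of height at most $\eta=c\,h(A)$. The theta group acts irreducibly on $H^0(L_2)$. It is generated by scalars and by elements of finite order, and the latter are isometries. Hence $H^0(L_2)$ is spanned by sections of height at most $\eta$.

Take $L_1=N_2(N_1\mathrm{pr}_1^*L+\Theta^\sharp)$, with $\Theta^\sharp$ principal. Here $N_1$ is large and sufficiently divisible, and $N_2$ is large and prime to $p$. Then $L_1$ has degree prime to $p$, the map $H^0(A^\sharp,L_2)\to H^0(B,L_2)$ is onto, and $L'=L_2|_A$ lies between $NL$ and $2NL$ for $N=bN_1N_2$. We obtain sections $s_1,\dots,s_\chi$ of $L'$, of height at most $\eta$, which restrict to a basis on $B$.

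Fix $\epsilon>0$. On a sufficiently ramified cover of $C$, the $s_i$ span a vector bundle of normalised degree at least $-\chi(\eta+\epsilon)$ whose local sections have supremum norm at most $1$. Evaluation at $\Sigma$ maps it to a trivial bundle, so the image has degree at most $0$. The kernel has rank at least $\chi/2$, and hence slope at least $-2(\eta+\epsilon)$. By the absolute Siegel lemma \cite{RT}, it contains over $\Kb$ a non-zero $s$ with $\hgt(s)\leq2\eta+3\epsilon$.
\end{proof}

\subsection{A zero estimate}
We need only the simplest case of the zero estimates of \cite{Phi}. Its proof works in any characteristic.

\begin{lemm}\label{zero}
Let $D$ be an effective divisor on an abelian variety $B$ of dimension $r$ over an algebraically closed field, and let $L\geq D$ be ample. If $D$ contains a finite group of points $\Sigma$, there is an abelian subvariety $B'\neq B$ with
\[|(\Sigma+B')/B'|\;\chi(L|_{B'})\leq r!\,\chi(L).\]
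\end{lemm}
\begin{proof}
Let $W$ be a component of maximal dimension of $X=\bigcap_{\sigma\in\Sigma}(D-\sigma)$. The set $E=\{x:x+W\subset X\}$ contains $\Sigma$. It is a finite union of cosets of the reduced connected stabiliser $B'$ of $W$. It is also an intersection of translates of $D$. Intersecting with one translate at a time never increases the sum of the $L$-degrees of the components. Hence this sum is at most $L^r$ for $E$.
\end{proof}

\subsection{Periods}
Let $A/K$ be semi-stable, with all endomorphisms defined over $K$, and let $v$ be a place. We use two kinds of \emph{periods} $\omega$ of $A$ at $v$, each with a \emph{size} $|\omega|_L$.

A \emph{toric period} is a cocharacter of the torus in the Raynaud uniformisation of $A$ at $v$. It defines an analytic homomorphism $\mathbb G_m\to A$. The uniformisation attaches to $L$ a symmetric bilinear form $b_L$ on cocharacters, which is linear and functorial in $L$, and positive definite if $L$ is ample. Put $|\omega|_L=b_L(\omega,\omega)$. If $L$ is principal, the dual form on characters is the monodromy pairing, which is integral, and the Rosati involution gives adjoints for $b_L$. For $L$ symmetric, a section $s$ and a point $x$, we have
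\begin{equation}\label{theta}
\log\|s(x+\omega(z))\|=\log|F(z)|-a-a'\rho-\tfrac12|\omega|_L\,\rho^2,\qquad\rho=-\log|z|,
\end{equation}
where $a,a'$ are real and $F$ is a Laurent series converging on $\mathbb G_m$. See \cite{BL} and \cite[\S4]{Gub} for these facts.

A \emph{good period} is defined when $p>0$ and $A$ has good reduction $A_v$. It is a homomorphism $\omega:P_0\to A_v$ from a principally polarised abelian variety $(P_0,\Theta_0)$ over $k$. Its size $|\omega|_L$ is the least $t$ with $\omega^*L\leq t\Theta_0$.

In both cases homomorphisms act on periods, and isogenies act injectively. The size is homogeneous and increasing in $L$, and $|u\omega|_L=|\omega|_{u^*L}$. Let $A_\omega$ be the smallest abelian subvariety $B$ such that $\omega$ has zero image in $A/B$.

\begin{lemm}\label{extra}
Let $\omega\neq0$ be a period at $v$, let $B=A_\omega$, and let $w\mid v$. Let $\ell_1\neq p$ be a prime, and let $m$ be prime to $\ell_1$ and to $p$. Suppose that a section $s$ of a symmetric ample bundle $L$ on $A$ vanishes on $B[m]$. Then there is a non-zero $y_w\in B[\ell_1]$ such that
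\[\log\|s(x)\|_w\leq\log\|s\|_w+1-\frac{m^2}{c\,|\omega|_L}\qquad\text{for all }x\in B[m]+\Z y_w.\]
\end{lemm}
\begin{proof}
Suppose that $\omega$ is toric. We may assume it is primitive, and we take for $y_w$ a generator of $\omega(\mu_{\ell_1})$. Apply \eqref{theta} with $x\in B[m]$, and let $f(\rho)$ be the maximum of $\log|F|$ on the circle $|z|=e^{-\rho}$. As $F$ vanishes on $\mu_m$, the slope of the convex function $f$ jumps by at least $m$ at $0$. So for $\rho\geq0$,
\[2f(0)+m\rho\leq f(\rho)+f(-\rho)\leq2\log\|s\|_w+2a+|\omega|_L\,\rho^2.\]
The choice $\rho=m/(2|\omega|_L)$ gives $f(0)-a\leq\log\|s\|_w-m^2/(8|\omega|_L)$, as required.

Suppose that $\omega$ is good, and let $r_0=\dim P_0$. Let $Q\geq1$ be the largest power of $p$ with $r_0!\,Q\,|\omega|_L<m^2$; if there is none, the claim is trivial. Let $\pi$ be a uniformiser at $v$, and let $\mathcal A$ be the abelian scheme extending $A$. Modulo $\pi^Q$, the Frobenius twist $\mathcal A^{(Q)}$ is the constant scheme $A_v^{(Q)}$. Composing $\omega^{(Q)}$ with the Verschiebung therefore gives a homomorphism
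\[\Psi:P_0^{(Q)}\longrightarrow\mathcal A\qquad\text{over }k[\pi]/\pi^Q.\]
On the special fibre, $\Psi^*L\leq Q|\omega|_L\,\Theta_0^{(Q)}$. Moreover $\Psi$ sends prime-to-$p$ torsion points to reductions of torsion points of $B$. Let $y_w$ be a point of order $\ell_1$ so obtained.

Normalise $\|s\|_w=1$, and let $x\in B[m]$. The pull-back of $s$ by $x+\Psi$ vanishes on the $m$-torsion of $P_0^{(Q)}$. If it were non-zero, its leading $w$-adic coefficient would be a non-zero section on the special fibre with the same property. Lemma \ref{zero} would then give $m^2\leq r_0!\,Q|\omega|_L$. So the pull-back is zero, and $\log\|s\|\leq-Q$ on $x+\Z y_w$.
\end{proof}

\begin{theo}\label{period}
For a period $\omega\neq0$ and an ample rational class $L$, we have
\[\mu(A_\omega,L)\leq c\max\{1,h(A)\}\,|\omega|_L.\]
\end{theo}
\begin{proof}
Write $B=A_\omega$ and $r=\dim B$, put $c_r=4^rr!$, and argue by induction on $r$.

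Suppose first that some $0\neq B'\subsetneq B$ has $\mu(B',L)\leq2c_r\,\mu(B,L)$. Let $\bar L$ be the class induced on $A/B'$ by the $L$-orthogonal complement of $B'$. Its pull-back is at most $L$, and $\chi(L|_B)=\chi(L|_{B'})\chi(\bar L|_{B/B'})$. Thus $\mu(B,L)\leq c\,\mu(B/B',\bar L)$. We conclude by \eqref{sub} and the induction hypothesis for the image of $\omega$ in $A/B'$.

Otherwise, take $L'$ as in Lemma \ref{siegel} with $N$ large, and put $\mu=\mu(B,L')$. Then $\mu(B',L')>c_r\mu$ for all $0\neq B'\subsetneq B$. Fix a prime $\ell_1>c_r$ different from $p$. Choose $m$ prime to $\ell_1$ and $p$ with $\mu/4\leq m^2\leq\mu/2$, and let $s$ be given by Lemma \ref{siegel} for $\Sigma=B[m]$. The point $y_w$ of Lemma \ref{extra} takes one value $y$ on a set of places $w\mid v$ of weight at least $\ell_1^{-2r}$.

The section $s$ does not vanish on all of $B[m]+\Z y$. Otherwise Lemma \ref{zero} would give either $\ell_1\leq c_r$ (if $B'=0$) or $\mu(B',L')\leq c_r\mu$ (if $B'\neq0$). At a point $x$ of this group with $s(x)\neq0$, the product formula yields
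\[0=\int\log\|s(x)\|_w\leq\hgt(s)+1-\frac{m^2}{c\,|\omega|_{L'}}.\]
Hence $\mu\leq c\max\{1,h(A)\}|\omega|_{L'}$. Dividing by $N$ gives the theorem.
\end{proof}

\section{Endomorphisms and heights}\label{s3}

\subsection{Finite fields}
Good periods will be supplied by the following bound.

\begin{lemm}\label{finite}
Let $P_0$ be an abelian variety over $\mathbb F_q$ whose Frobenius $\pi$ has at most $2n$ distinct eigenvalues. Then $\nu(P_0)\leq c\,q^{12n^2}$.
\end{lemm}
\begin{proof}
The discriminant $\Delta$ of the minimal polynomial of $\pi$ satisfies $0<|\Delta|\leq(4q)^{n(2n-1)}$. We show that $\nu(P_0)$ divides $q^2\Delta^6$.

Let $\Lambda$ be the self-dual lattice of linear endomorphisms of a Tate module, or of the Dieudonn\'e module over $W=W(\overline{\mathbb F}_p)$. Let $\Lambda'\subset\Lambda$ be the commutant of a sufficiently divisible power of $\pi$. The eigenprojectors $e_\lambda$ of $\pi$ have denominators dividing $\Delta$. The orthogonal projector onto $\Lambda'\otimes\Q$ is $x\mapsto\sum e_\lambda xe_{\lambda'}$, summed over the pairs for which $\lambda/\lambda'$ is a root of unity. Hence $\Delta^2$ clears the denominators of this projector, and of every power of $\mathrm{Ad}(\pi)$ on $\Lambda'$. In particular $\Delta^2$ kills $\Lambda'^\vee/\Lambda'$. By Tate's theorem this settles the primes other than $p$.

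At $p$, Tate's theorem says that $\End(P_0)\otimes\Z_p$ spans $\Lambda'[1/p]$, and consists of the elements of $\Lambda'$ fixed by conjugation $\Phi$ by the crystalline Frobenius. Write $q=p^a$. We have $q\Phi^j\Lambda'\subset\Lambda'$ for $0\leq j<a$. Also $\Phi^a$ is the product of $\mathrm{Ad}(\pi)$ and a commuting automorphism of $\Lambda'$. So $\sum_{j\geq0}\Phi^j(q\Delta^2\Lambda')$ is a $\Phi$-stable sublattice of $\Lambda'$. It is spanned by its invariants, whence $q\Delta^2\Lambda'\subset\End(P_0)\otimes W\subset\Lambda'$.
\end{proof}

\subsection{A bound in terms of the height}
If the distinct geometric simple isogeny factors of $A$ have dimensions $n_1,\dots,n_s$, put $\kappa(A)=s\sum n_i^2$. Thus $\kappa(A)\leq(\dim A)^3$ and $\kappa(A^2)=\kappa(A)$.

\begin{prop}\label{height}
Let $A/K$ have dimension $n$, and put $H=\max\{1,h(A)\}$.
\begin{enumerate}
\item[(i)] If $A$ is degenerate, then $\nu(A)\leq c\,H^{2\kappa(A)}$.
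\item[(ii)] If $A$ has good reduction at a place with residue field $\mathbb F_{q_1}$, then $\nu(A)\leq c\,(q_1^{12n^2}H)^{64n^3}$.
\end{enumerate}
\end{prop}
\begin{proof}
Extend the constants to $\overline k$ and adjoin a level structure; this multiplies $h$ by at most $c$. Put $P=A^\sharp$ and $O=\End(P)$, and let $\Theta$ be a principal polarisation of $P$.

In case (i), let $M$ be the lattice of toric periods of $P$ at a bad place, with the form $b=b_\Theta$. In case (ii), let $M=\End(P_v)$ at a place $v$ above the given one, with $b(x,y)=\tr(xy^\dagger)/\nu(P_v)$. In both cases $M$ is a left $O$-module, the Rosati involution gives adjoints, and the dual form $b^\vee$ on $M^\vee$ is integral. Hence $L=b^\vee\otimes\Theta$ is a polarisation on $\Hom(M,P)=M^\vee\otimes P$.

The identity of $M$ is a period $\omega$ of this variety. Computing in an orthonormal basis gives $|\omega|_L\leq c\,t$, where $t=1$ in case (i) and $t=\nu(P_v)$ in case (ii).

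Let $B$ be the reduced identity component of $\Hom_O(M,P)$. Then $\omega$ vanishes modulo $B$. Conversely, a homomorphism $\Hom(M,P)\to P$ is an element $\sum a_j\otimes x_j$ of $O\otimes M$. If it kills $\omega$, then $\sum a_jx_j=0$, and so it kills $B$. Thus $B$ is the subvariety attached to $\omega$, and Theorem \ref{period} gives
\[N:=\chi(L|_B)\leq(c\,tH)^{\dim B}.\]
The multiplicity of a simple factor in $B$ is at most the rank of its own lattice of periods. So $\dim B\leq\sum n_i^2$ in case (i), and $\dim B\leq\sum n_i\cdot4n_i\dim P\leq32n^3$ in case (ii).

Let $R$ be the product of the simple factors of $O_\Q$ which act non-trivially on $M$. Let $(a_j)$ and $(a_j^*)$ be dual bases of $R$ for $\Trd$. The central element $z=\sum a_ja_j^*$ is a positive integer on each factor. The map
\[e:f\longmapsto z^{-1}\sum_ja_j\circ f\circ a_j^*\]
is a self-adjoint projector of $\Hom(M,P)$ onto $B$. Hence $e=\iota\,\phi_{L|_B}^{-1}\,\iota^\vee\phi_L$, where $\iota$ is the inclusion of $B$. Now $N\phi_{L|_B}^{-1}$ is a homomorphism, as one sees by taking determinants in \cite[Proposition 3.11]{Muk}. So the matrix entries of $Ne$ lie in $O$:
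\[Nz^{-1}\sum_j\langle\xi,a_j^*x\rangle\,a_j\in O\qquad(\xi\in M^\vee,\ x\in M).\]
The sum represents the functional $a\mapsto\langle\xi,ax\rangle$ on $R$. These functionals generate $O_1^*$, where $O_1$ is the saturated sublattice $R\cap\End(M)$ of $\End(M)$. Therefore $N\Om^*\subset O$ for any maximal order $\Om\supset O_1$ of $R$.

In case (ii) we have $R=O_\Q$. In case (i) we use one place for each of the $s$ simple factors, and multiply the resulting integers $N$. Either way we obtain a maximal order $\Om$ of $O_\Q$ with $N\Om^*\subset O$. Dualising gives $mNO^\vee\subset\Om\subset\Om^*$ for an integer $m\leq c$, so $\nu(O)\leq cN^2$. Lemmas \ref{formal}(i) and \ref{finite} complete the proof.
\end{proof}

\subsection{Lowering the height by an isogeny}
For elliptic curves, Szpiro's inequality holds once the $j$-invariant has been made separable. We need a version of this in higher dimension. The use of Harder--Narasimhan filtrations below follows R\"ossler \cite{Ros} and Yuan \cite{Yua}.

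\begin{lemm}\label{szpiro}
Let $A$ be semi-stable over a function field $K$ of genus $g_K$, and let $S$ be its set of geometric points of bad reduction. Some $A'/K$, linked to $A$ by a $K$-isogeny of $p$-power degree, has $h(A')\leq c\,(g_K+|S|+1)$.
\end{lemm}
\begin{proof}
If $p=0$, this holds with $A'=A$ by \cite{Del87}. Let $p>0$, $n=\dim A$ and $Q=2g_K+|S|+1$. We use three facts about bundles on $C$.
\begin{itemize}
\item A subbundle $\mathfrak g\subset\Lie A$ stable under the $p$-operation defines a subgroup scheme $G$ of height one, and $h(A/G)=h(A)-(p-1)\deg\mathfrak g$ \cite{Yua,GLP}.
\item For bundles of rank at most $n$, Frobenius pull-back multiplies $\mu_{\max}$ and $\mu_{\min}$ by $p$, up to an error at most $nQ$ \cite{SB}.
\item With $E=(\Lie A)^\vee$, de Rham cohomology extends to a bundle $\Hc$ with a connection having logarithmic poles along $S$, and there is an exact sequence $0\to E\to\Hc\to\Lie A^\vee\to0$ (\cite[III.9]{FC}, \cite[\S\S4--5]{KT}).
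\end{itemize}
Choose $A$ of least height in its class. Then $A^\vee$ also has least height in its class. We have $\mu_{\max}(\Lie A)\leq nQ$, for otherwise the maximal destabilising subbundle would be stable under the $p$-operation and would lower the height. The same holds for $A^\vee$.

We claim that $\mu_{\max}(E)\leq(2p)^n(2n+2)Q$, which suffices. If not, there is a step $W\neq0$ of the Harder--Narasimhan filtration of $E$, possibly $E$ itself, with
\[\mu:=\mu_{\min}(W)>(2n+2)Q,\qquad\mu_{\max}(E/W)\leq\mu/2p.\]
By comparison of slopes, the map $W\to\mathrm{Fr}^*(E/W)$ dual to the $p$-operation vanishes. So does the map $W\to(\Hc/W)\otimes\Omega^1_C(S)$ induced by the connection. Thus $W$ is horizontal, and $\mathfrak g=(E/W)^\vee$ defines an isogeny $u:A\to B$ with
\[h(B)=p\,h(A)-(p-1)\deg W<p\,h(A).\]

Work now at the generic point. By Dieudonn\'e theory, the kernel of $u^*$ on $H^1_{\rm dR}(B)$ has dimension at most $\rk\mathfrak g$. On invariant forms, $u^*$ has image $W$ and a kernel of exactly that dimension. So the Hodge subspace of $B$ is $(u^*)^{-1}W$, which is horizontal. In other words, the Kodaira--Spencer class of $B$ vanishes.

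Choose a polarisation on $B$, and a level structure over a Galois extension. The resulting moduli map has zero derivative, so it factors through Frobenius. By Galois descent, $B\simeq B_0^{(p)}$ for some $B_0/K$. Then $h(B_0)=h(B)/p<h(A)$, a contradiction.
\end{proof}

\section{Monodromy of degenerating families}\label{s4}

Let $k_0$ be an algebraic closure of the prime field. Let $\Pc$ be an abelian scheme with level structure over a smooth connected $k_0$-variety $Z$, and put $V=V(\Pc)\otimes\Ql$. Let $\Gamma$ be the image of $\pi_1(Z)$, and let $G$ be the identity component of its Zariski closure. The group $G$ is semisimple \cite{Del71,Del80}.

A \emph{cusp} is a point of $Z$ with values in a function field (over an algebraically closed field containing $k_0$), together with a place of bad reduction. The logarithm $\theta\in\Lie G$ of its local monodromy satisfies $\theta^2=0$. The image of $\theta$ is the toric part of the Tate module. We call an irreducible $G$-submodule $U\subset V$ \emph{degenerate} if $\theta|_U\neq0$ for some cusp.

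\begin{lemm}\label{mono}
\begin{enumerate}
\item[(i)] If a simple factor of $\Pc$ has bad reduction at a cusp, all irreducible constituents of its Tate module are degenerate.
\item[(ii)] A $G$-endomorphism of $V$ which vanishes on the non-degenerate constituents lies in $\End(\Pc)\otimes\Ql$.
\item[(iii)] If $U$ is degenerate, the only $G$-stable unital subalgebras of $\End(U)$ are $\Ql$ and $\End(U)$.
\end{enumerate}
\end{lemm}
\begin{proof}
We may replace $Z$ by a finite \'etale cover, and so assume $\Gamma\subset G$. Fix a cusp. Let $\Pc'$ be the sum of the simple factors with bad reduction there, and let $D$ be the commutant of $\Gamma$ in $\End(V(\Pc'))$.

Descend $Z$, $\Pc'$ and its endomorphisms to a finite extension $k_1$ of the prime field. Descend the cusp to a finitely generated field over which its torus splits. After enlarging $k_1$, the decomposition group of the cusp maps onto $\mathrm{Gal}(k_0/k_1)$. It acts on $\mathrm{im}\,\theta$ by scalars.

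The kernel of $D\to\End(\mathrm{im}\,\theta)$ is generated by a Galois invariant central idempotent. This idempotent lies in $\End(\Pc')\otimes\Q_\ell$, by Tate's conjecture over finitely generated fields \cite{FW,Zar}. Since $\End^0(\Pc')$ acts faithfully on the rational cocharacters of the torus, the idempotent is zero. Hence $D$ acts faithfully on $\mathrm{im}\,\theta$, which proves (i). It also follows that the Galois group acts trivially on $D$. So $D=\End(\Pc')\otimes\Q_\ell$, which proves (ii).

For (iii), a $G$-stable subalgebra has zero radical and scalar centre, because $G$ is connected and $U$ is irreducible. It therefore gives a decomposition $U=U_1\otimes U_2$ of $\Lie G$-modules, and we must show that one factor has dimension $1$. No simple ideal of $\Lie G$ acts non-trivially on both factors, since its Casimir tensor would be a non-scalar invariant of $\End(U)$. As $\theta^2=0$, we may assume that $\theta$ acts trivially on $U_2$.

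Spreading out and specialising at a general closed point preserves the pro-$\ell$ group $\Gamma$ and the conjugacy class of $\theta$, by the specialisation theory of tame covers. We may thus assume that $Z$ and the cusp are defined over a finite field $\mathbb F_q$. The algebras $\Ec_j=\End(U_j)$, acting on the $U$-isotypic part of $V$, are generated by ideals of $\Lie G$. After a finite \'etale cover they are therefore lisse subsheaves of $\End(V)$.

Fix a valuation of $\overline\Q\subset\Ql$ in which $q$ has valuation $1$. For a closed point $x$, let $s_j(x)$ be the largest valuation of a Frobenius eigenvalue on $\Ec_j$, divided by $\deg x$. The smallest is then $-s_j(x)$. The slopes of an abelian variety lie in $[0,1]$, so
\begin{equation}\label{slopes}
s_1(x)+s_2(x)\leq1.
\end{equation}
By \cite[Theorem 1.3.3]{DK}, each $s_j$ attains its supremum $\sigma_j$ at all closed points of a dense open subset of $Z$.

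We claim that $\sigma_1\geq1$; the argument is Deligne's for integrality. Let $C^\circ\to Z$ be an affine curve defining the cusp. The Euler product of $L(C^\circ,\Ec_1,T)$ converges and is non-zero when $T$ has valuation greater than $\sigma_1$. The eigenvalues of geometric Frobenius on $H^0$ and $H^2_c$ have valuation at least $-\sigma_1$. By the trace formula the same holds on $H^1_c$. It then holds on the inertia invariants at the cusp, by the exact sequence $H^0\to\bigoplus\Ec_1^{I}\to H^1_c$. These invariants contain $\theta|_U$, whose eigenvalue is $q^{-1}$. This proves the claim.

By \eqref{slopes}, $\sigma_2=0$ for every such valuation. The Frobenius eigenvalues on $\Ec_2$ are ratios of Weil numbers of equal weight and bounded degree, so they are roots of unity of bounded order. By Chebotarev's theorem, the connected semisimple group $G$ acts trivially on $\Ec_2$. Hence $\dim U_2=1$.
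\end{proof}

\section{Many bad or ramified places}\label{s5}

In this section constant fields are algebraically closed. We prove the statement which removes the height from Proposition \ref{height}.

\begin{theo}\label{split}
Given $n,p,d$ and $M>0$, there is an integer $N$ with the following property. Let $K/K_0$ be a separable extension of function fields of degree at most $d$, whose different has degree $\delta$. Let $A/K$ have dimension $n$, level structure and positive height, and let $S$ be its set of bad places.
\begin{enumerate}
\item[(I)] If $h(A)\leq M|S|$, then $A$ has an $N$-small idempotent.
\item[(II)] Suppose that $A$ is degenerate and $h(A)\leq M(\delta/d-|S|)$. Then either $A$ has an $N$-small idempotent, or $A$ is isogenous to an abelian variety $A'$ with level structure over a field $K_1$, where $K_0\subset K_1\subsetneq K$ and $\nu(A)\mid N\nu(A')$.
\end{enumerate}
\end{theo}

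Suppose that (I) or (II) fails. For each $i$, choose a counterexample $A_i/K_i$ for $N=i!$, and put $P_i=A_i^\sharp$, $O_i=\End(P_i)$ and $h_i=h(A_i)$. We shall show that a single $N$ works along a subsequence, which is a contradiction. We pass to subsequences without comment, and often drop the index $i$.

\subsection{Passage to a limit}
Let $X$ be the moduli space over $k_0$ of principally polarised abelian varieties of dimension $8n$ with level $\ell^2$. Let $\Xb$ be a smooth projective toroidal compactification whose boundary $\bigcup D_j$ has strict normal crossings \cite{FC}. Then $P_i$ defines a map $f_i:C_i\to\Xb$.

In case (I), put $\mathbb X=\Xb$, $\widehat C_i=C_i$ and $F_i=f_i$.

In case (II), let $\widehat K$ be the Galois closure of $K/K_0$, with curve $\widehat C$. Let $\sigma:K\to\widehat K$ be a $K_0$-embedding other than the inclusion. If a point $w\in\widehat C$ induces the same place of $K$ through both embeddings, put $m_w(\sigma)=\mathrm{ord}_w(\sigma\pi-\pi)$, where $\pi$ is a uniformiser of that place. Otherwise put $m_w(\sigma)=0$. The usual formula for the different gives $\sum_\sigma\sum_wm_w(\sigma)=[\widehat K:K]\,\delta$. We fix $\sigma$ with
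\begin{equation}\label{diff}
\sum_wm_w(\sigma)\geq[\widehat K:K]\,\delta/d.
\end{equation}
Let $\mathbb X$ be the blow-up of $\Xb\times\Xb$ along the product of the ideals of the $D_j\times D_j$. Let $F_i:\widehat C_i\to\mathbb X$ be the map defined by $(P_i,\sigma^*P_i)$.

In both cases we may assume that the images of the generic points of the $\widehat C_i$ form a generic sequence in an irreducible closed $k_0$-subvariety of $\mathbb X$. This means that every proper closed subset contains only finitely many of them. Let $\Zb$ be the normalisation of this subvariety, to which the $F_i$ lift. Let $Z$ be its smooth locus away from the boundary. It carries two abelian schemes $\Pc_1,\Pc_2$, which are equal in case (I).

Fix a very ample bundle $\Hc$ on $\Zb$. The product of the two Hodge line bundles is big on $\Zb$, by ampleness on the minimal compactification. So there is $c_1$, independent of $i$, such that for large $i$
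\begin{equation}\label{degree}
\deg F_i^*\Hc\leq c_1h_i.
\end{equation}

Let $T=\Z_\ell^{16n}$, and let $\Gamma\subset\mathrm{GL}(T)^2$ be the monodromy group of $(\Pc_1,\Pc_2)$. We write its elements as $\gamma=(\gamma_1,\gamma_2)$, with $\gamma_1=\gamma_2$ in case (I). Let $\Zb_m$ be the normalisation of $\Zb$ in the connected Galois cover which trivialises the $\ell^m$-torsion, and let $\Zb_\infty$ be the limit of these covers.

Lift the geometric generic point of $\widehat C_i$ to $\Zb_\infty$. This identifies both Tate modules with $T$. A basis of $O_i$ gives a tuple $\alpha_{1,i}$ of elements of $\End(T)$. Its conjugate by $\sigma$ gives a tuple $\alpha_{2,i}$; in case (I) we put $\alpha_{2,i}=\alpha_{1,i}$. We may assume that these tuples have constant length and converge $\ell$-adically to $\alpha_1$ and $\alpha_2$. Since $O_i\otimes\Z_\ell$ is saturated in $\End(T)$, the tuple $\alpha_1$ is a basis of a saturated subalgebra $O_\infty$. Both $O_i$ and $O_\infty$ contain $O_Z=\End(\Pc_1)$.

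\subsection{Special points}
We construct a connected closed subscheme $Y\subset\Zb$, a function $t$ from the points of $\Zb_\infty$ above $Y$ to $\mathrm{GL}(T)$, and finite sets $\Sigma_i\subset\widehat C_i$ mapping to $Y$. They will have the following properties.
\begin{enumerate}
\item[(a)] We have $t(\gamma y)=\gamma_2\,t(y)\,\gamma_1^{-1}$. Modulo $\ell^m$, the function $t$ is constant above each connected component of the inverse image of $Y$ in $\Zb_m$.
\item[(b)] The multiplicities of $F_i^*Y$ at the points of $\Sigma_i$ add up to at least $\eta h_i$, where $\eta>0$ is fixed.
\item[(c)] Let $w$ be a place of $\Kb_i$ above $\Sigma_i$, with centre $y_w\in\Zb_\infty$. Then $t(y_w)$ is the matrix of an inertia element $\sigma_w$ at $w$. In case (I), $\sigma_w$ fixes $K_i$ and $t(y_w)\neq1$. In case (II), $\sigma_w$ extends $\sigma$, and is viewed as a map $T_\ell P_i\to T_\ell(\sigma^*P_i)$.
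\end{enumerate}
The endomorphisms of $P_i$ are defined over $K_i$, so (c) implies
\begin{equation}\label{relation}
t(y_w)\,\alpha_{1,i}=\alpha_{2,i}\,t(y_w).
\end{equation}
It is enough to find a possibly disconnected $Y$, since one of its components will then do. The level covers of $X$ have $\ell$-power degree, so Abhyankar's lemma describes them near the boundary.

\emph{Case (I).} By \eqref{degree}, $C_i$ meets the boundary with total multiplicity $O(h_i)$, and it does so in at least $h_i/M$ points. Half of these points have bounded multiplicity. Hence $\eta h_i$ of them lie on exactly the same components $D_1,\dots,D_r$, with the same multiplicities $a_1,\dots,a_r$, independent of $i$. These points form $\Sigma_i$, and $Y$ is the inverse image of $D_1\cap\dots\cap D_r$.

In the tower over $\Xb$, exactly one branch above $D_j$ passes through each point above $D_j$. Its inertia group has a generator $t_j$, determined by a fixed generator of $\Z_\ell(1)$. The function $t=\prod t_j^{a_j}$ has the required properties.

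\emph{Case (II).} Let $Y$ be the inverse image of the strict transform of the diagonal in $\mathbb X$, the logarithmic diagonal of \cite{KS}. If $z_j$ is a local equation of $D_j$, then near this locus $\mathrm{pr}_2^*z_j=u_j\,\mathrm{pr}_1^*z_j$. The locus is cut out by the $u_j-1$ and the equations of the diagonal.

On a strict henselisation at one of its points, $u_j$ has unique $\ell$-power roots congruent to $1$. They identify the two pull-backs of the Kummer tower of the $z_j$. We get an isomorphism between the two Tate modules, the only one which is the identity along the diagonal. Modulo $\ell^m$ it extends to an \'etale neighbourhood. Let $t(y)$ be its matrix at $y$. Then (a) holds.

At a point $w\in\widehat C_i$ of good reduction, $F_i^*Y$ has multiplicity at least $m_w(\sigma)$. At a bad point the multiplicity is at least $m_w(\sigma)-\mathrm{ord}_w\pi$, because each $z_j$ pulls back to a unit times a power of $\pi$. Let $\Sigma_i$ be the set where these lower bounds are positive. By \eqref{diff} they add up to at least $\delta/d-|S|\geq h_i/M$, which gives (b).

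For $w$ above $\Sigma_i$, the embedding $\sigma$ extends to an inertia element $\sigma_w$. At a good place, $\sigma_w$ induces the identity on the special fibre, so its matrix is $t(y_w)$. At a bad place, $\sigma\pi/\pi\equiv1$. After composing with an inertia element of $K$, we have $\sigma_w(\pi')/\pi'\equiv1$ for all $\ell$-power roots $\pi'$ of $\pi$. Then $\sigma_w$ induces the above identification of Kummer towers. This proves (c).

\subsection{The relation holds on a set of positive measure}
Fix one value of the function $t$, again written $t$, and put $t_\gamma=\gamma_2t\gamma_1^{-1}$. The group $\Gamma$ permutes transitively the connected components above $Y$ in each $\Zb_m$. By (a) and compactness, the values of the function are exactly the $t_\gamma$.

\begin{lemm}\label{measure}
The set $\Omega=\{\gamma\in\Gamma:t_\gamma\alpha_1=\alpha_2t_\gamma\}$ has positive Haar measure.
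\end{lemm}
\begin{proof}
Call a connected component above $Y$ in $\Zb_m$ \emph{active} if $t(y)\alpha_1\equiv\alpha_2t(y)\bmod\ell^m$ on it. The proportion $\eta_m$ of active components decreases to the measure of $\Omega$. Let $\widehat C_{i,m}\to\Zb_m$ be the chosen lift of $\widehat C_i$. For fixed $m$ and large $i$, \eqref{relation} shows that all its points above $\Sigma_i$ land in active components. If $Y=\Zb$, this gives $\eta_m=1$. Assume that $Y\neq\Zb$ and, for a contradiction, that $\eta_m\to0$.

Let $\mathcal I$ be the ideal of $Y$, and choose $b$ such that $\mathcal I\otimes\Hc^{b-1}$ is globally generated. Choose an integer $R>c_1/\eta$, and then $m$ with $\eta_m(bR)^{\dim Z}<1$. Let $Y_j\subset\Zb_m$ be the subscheme defined by $\mathcal I^{Rj}$.

On the blow-up of $\Zb_m$ along $\mathcal I$, the bundle $\mathcal I\Hc^b$ is ample. By Serre vanishing, restriction of sections of $\Hc^{bRj}$ to $Y_j$ is surjective for large $j$. Hence
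\[h^0(Y_j,\Hc^j)\leq h^0(Y_j,\Hc^{bRj})\leq h^0(\Zb_m,\Hc^{bRj})\sim(bR)^{\dim Z}\,h^0(\Zb_m,\Hc^j).\]
By transitivity, the active components contribute exactly the fraction $\eta_m$ of the left-hand side. So for some $j$ there is a non-zero section of $\Hc^j$ on $\Zb_m$ which vanishes on all active components of $Y_j$.

Let $d_i$ be the degree of $\widehat C_{i,m}\to\widehat C_i$. By (b), the pull-back of this section has at least $Rj\,d_i\,\eta h_i$ zeros. By \eqref{degree}, it lies in a line bundle of degree at most $j\,d_i\,c_1h_i$. It therefore vanishes identically for all large $i$, which contradicts genericity.
\end{proof}

\subsection{Proof of Theorem \ref{split}}
Let $G$ be the identity component of the Zariski closure of $\Gamma$. Every coset of an open subgroup of $\Gamma\cap G$ is Zariski dense in a coset of $G$. So a proper closed subset of a coset of $G$ meets $\Gamma$ in a null set. By Lemma \ref{measure}, after changing the chosen value $t$, we have
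\[t_\gamma\alpha_1=\alpha_2t_\gamma\qquad\text{for all }\gamma\in G.\]

Let $G$ act on $V=T\otimes\Ql$ through $\gamma_1$. Let $\Cc\subset\End(V)$ be the commutant of all $G$-conjugates of $O_\infty$. It is a $G$-stable algebra. It contains $\xi_\gamma=t^{-1}t_\gamma$ for $\gamma\in G$, because for every $\beta\in G$ the element
\[\beta_1\xi_\gamma\beta_1^{-1}=t_\beta^{-1}t_{\beta\gamma}\]
commutes with $\alpha_1$. Since $\Cc$ commutes with $O_Z$, Lemma \ref{mono}(ii) shows that it preserves each degenerate irreducible submodule of $V$, and the sum $V_0$ of the non-degenerate ones.

The $\xi_\gamma$ act trivially on $V_0$. In case (I) this holds because $t$ is the local monodromy of a cusp. In case (II), $V_0=0$ by Lemma \ref{mono}(i). There are now two possibilities.

\medskip
\emph{First possibility: some $\xi_\gamma$ is not a scalar on some degenerate irreducible $U$.} By Lemma \ref{mono}(iii), $\Cc$ maps onto $\End(U)$. There are no non-zero $\Cc$-linear maps between $U$ and $V_0$, as $\xi_\gamma$ is trivial on one and not on the other.

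Suppose there is a non-zero $\Cc$-linear map, in either direction, between $U$ and a degenerate irreducible $U'$. Then $\Cc$ is not scalar on $U'$, so it maps onto $\End(U')$. Such maps then form a $G$-stable line, on which the semisimple group $G$ acts trivially. Thus every $\Cc$-linear map from $U$ to $V$, or from $V$ to $U$, is $G$-linear.

Let $\varepsilon_U$ be the projector onto the $U$-isotypic part. By the above and Lemma \ref{mono}(ii), both $\varepsilon_UO_\infty$ and $O_\infty\varepsilon_U$ lie in $O_Z\otimes\Ql$. The trace of left multiplication by $\varepsilon_U$ on $O_i\otimes\Ql$ is a bounded integer, and it converges to the corresponding trace on $O_\infty\otimes\Ql$. The two traces are therefore equal for large $i$, and likewise for right multiplication. So $\varepsilon_U$ kills $(O_i/O_Z)\otimes\Ql$ on both sides.

This bimodule is defined over $\Q$. Hence it is also killed on both sides by the primitive central idempotent $\varepsilon$ of $O_Z\otimes\Q$ with $\varepsilon\varepsilon_U=\varepsilon_U$. It follows that $\varepsilon$ is central in $O_i\otimes\Q$ and that $\varepsilon O_i\otimes\Q=\varepsilon O_Z\otimes\Q$.

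Choose $N_0$ with $N_0\varepsilon\in O_Z$. Then $O_i$ contains the fixed lattice $N_0\varepsilon O_Z$, so $\varepsilon$ is $N$-small for an $N$ independent of $i$. By Lemma \ref{formal}(i), $A_i$ has an $N$-small idempotent.

\medskip
\emph{Second possibility: every $\xi_\gamma$ is a scalar on every degenerate irreducible submodule.} Then $\xi_\gamma$ commutes with $G$. From $t^{-1}\gamma_2t=\xi_\gamma\gamma_1$ we see that $\gamma\mapsto\xi_\gamma$ is a homomorphism from $G$ to a torus. It is trivial, so $t$ is $G$-equivariant. In case (I), $t$ would be a non-trivial unipotent central element of $G$, which is impossible.

We are thus in case (II). Lemma \ref{mono}, applied to $\Pc_1\times\Pc_2$, gives $t\in\Hom(\Pc_1,\Pc_2)\otimes\Q_\ell$. These homomorphisms are fixed by $\Gamma$ because of the level structure, so $t=t(y_w)$ for any $w$ as in (c).

In fact $t$ is rational. The group $\Hom(\Pc_1,\Pc_2)$ injects into the endomorphism ring of the semi-abelian special fibre at $w$. That ring, tensored with $\Q_\ell$, acts faithfully on the rational Tate module of the fibre. On this module $t=\sigma_w$ is the identity, which is rational.

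Restricting to the factor $A=A_i$ of $P_i$, we find that $\sigma_w:T_\ell A\to T_\ell(\sigma^*A)$ is induced by a quasi-isogeny. Its denominator divides an integer $N_0$ which is prime to $\ell$ and independent of $i$.

It remains to descend $A$. Write $G_K$ for the absolute Galois group of $K$. Let $\mathcal N\subset G_{K_0}$ be generated by the $G_K$-conjugates of $\sigma_w$. The group $\mathcal NG_K$ corresponds to a field $K_1$ with $K_0\subset K_1\subsetneq K$. For $\tau\in\mathcal N$, the map $\tau:T_\ell A\to T_\ell(\tau^*A)$ is induced by a quasi-isogeny $u_\tau$.

If $\tau\in\mathcal N\cap G_K$, then $u_\tau\in\End^0(A)$ is central in the monodromy group of $A/K$. It has finite order by semisimplicity, and is trivial because of the level structure. So $u_\tau$ depends only on the coset $\tau G_K$. There are at most $d$ cosets, and each is represented by a product of at most $d$ conjugates of $\sigma_w$. Thus $N_0^du_\tau$ is a homomorphism.

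Let $A'$ be the image of
\[(N_0^du_\tau)_\tau:A\longrightarrow\prod_{\tau G_K}\tau^*A=(\mathrm{Res}_{K/K_1}A)_{\Kb}.\]
Its Tate module is $\{(\tau x)_\tau:x\in T_\ell A\}$. For $\tau'\in\mathcal N$ and $\gamma\in G_K$, the element $\tau'\gamma$ preserves this module and acts on it by $x\mapsto\gamma x$. So $A'$ is defined over $K_1$ and has level structure. The kernel of $A\to A'$ is killed by $N_0^d$, whence $\nu(A)\mid N_0^{2d}\nu(A')$.

\medskip
In both possibilities a single $N$ works for infinitely many $i$. This contradiction proves Theorem \ref{split}.\qed

\section{The isogeny estimates}\label{s6}

We write $\bar g=\max\{1,g\}$.

\subsection{Bounding the endomorphism ring}
The previous sections combine to give the following bounds.

\begin{theo}\label{endo}
\begin{enumerate}
\item[(i)] Let $K$ be an extension of degree at most $d$ of a function field $K_0$ of genus $g$. Every degenerate $A/K$ of dimension $n$ satisfies $\nu(A)_{p'}\leq c(n,p,d)\,\bar g^{\,2\kappa(A)}$.
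\item[(ii)] Let $K$ have genus $g$ and constant field $\mathbb F_q$. Every semi-stable $A/K$ of dimension $n$ satisfies $\nu(A)_{p'}\leq c(n,p)\,(q\bar g)^{1600n^5}$.
\end{enumerate}
\end{theo}
\begin{proof}
(i) We may assume that the constant field is algebraically closed. After multiplying $d$ by a constant, we may assume that $A$ has level structure. We may also assume that $K/K_0$ is separable, by replacing $K_0$ with a field $K_0^{1/p^j}$, which has the same genus.

We argue by induction on $n+[K:K_0]$, the case $n=0$ being trivial. An isogeny of $p$-power degree affects neither the hypotheses nor $\nu(A)_{p'}$. By Lemma \ref{szpiro} and the Riemann--Hurwitz formula, we may therefore assume that $h(A)\leq c\,(\bar g+\delta+|S|)$. So for some $M=M(n,p,d)$,
\[0<h(A)\leq M\max\{\bar g,\ |S|,\ \delta/d-|S|\}.\]

If the maximum is $\bar g$, we apply Proposition \ref{height}(i). Otherwise Theorem \ref{split} applies. If $A$ has an $N$-small idempotent, Lemma \ref{formal}(iv) reduces us to a proper abelian subvariety $A'$, which is degenerate and has level structure. In the remaining case we are reduced to an isogenous $A'$ with level structure over a smaller field. Each time $\kappa(A')\leq\kappa(A)$, and the induction hypothesis concludes.

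(ii) We argue by induction on $n$. By Lemma \ref{szpiro}, we may assume that $h(A)\leq c\,(\bar g+|S|)$.

Suppose that $|S|\leq\bar g$. By the Weil bound, $C$ has more than $\bar g$ points over $\mathbb F_{q^j}$ once $q^j\geq16\bar g^2$. Hence there is a place of good reduction with $q_1\leq16q\bar g^2$, and Proposition \ref{height}(ii) gives the bound.

Suppose that $|S|>\bar g$. We apply Theorem \ref{split}(I) over $K\overline{\mathbb F}_q(A[\ell^2])$. In this extension the height is multiplied by at most $c$, and the number of bad points does not decrease. So $A$ has an $N$-small idempotent with $N\leq c$. Lemma \ref{formal}(iv) reduces us to a proper abelian subvariety over $K$, which is again semi-stable.
\end{proof}

\subsection{Proofs of the main results}
We now apply these bounds to a product.

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Apply Theorem \ref{endo} to $A_1\times A_2$, and then Proposition \ref{isog}. For Theorem \ref{A} we have $\kappa(A_1\times A_2)=\kappa(A_1)\leq n^3$, so the exponent is at most $4n\cdot2n^3$. For Theorem \ref{B} it is $4n\cdot1600(2n)^5$.
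\end{proof}

\begin{rema}
The isogeny constructed for Theorem \ref{A} also satisfies
\[\deg\varphi\leq c(n,p)\max\{1,h(A_1),h(A_2)\}^{8n^4},\]
by Propositions \ref{isog} and \ref{height}(i). So the heights are needed only to control the $p$-part of its degree.
\end{rema}

\begin{proof}[Proof of Corollary \ref{C}]
Let $B$ be the bound in Theorem \ref{A}. Every member of the isogeny class receives a $K$-isogeny of $p$-power degree from a quotient $A_1/H$, where $H$ is a $K$-subgroup of order at most $B$ and prime to $p$. There are at most $m^{2n}$ subgroups of order $m$ in $(\Q/\Z)^{2n}$. Hence there are at most $B^{2n+1}\leq B^{3n}$ choices for $H$.
\end{proof}

\end{document}
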